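# Critical groups of stars from one Bézout identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer, Diaz-Lopez, Glass and Louwsma proved that the critical group $\mathcal K$ of an arithmetical structure on a star satisfies $\mathcal K\oplus(\mathbb Z/r_0)^2\cong\bigoplus_i\mathbb Z/d_i$. We give a short, self-contained proof in which one Bézout identity splits off both copies of $\mathbb Z/r_0$. The proof uses no determinants, normal forms or primes, and it gives an explicit isomorphism.

## 1. The theorem and its known proofs

Let $S_n$ be the star with center $v_0$ and leaves $v_1,\dots,v_n$, where $n\ge1$. An *arithmetical structure* on $S_n$ consists of positive integers $d_0,\dots,d_n$ and $r_0,\dots,r_n$ with $\gcd(r_0,\dots,r_n)=1$ and

$$d_ir_i=r_0\quad(1\le i\le n),\qquad r_1+\dots+r_n=d_0r_0. \tag{1}$$

Let $L$ be $\operatorname{diag}(d_0,\dots,d_n)$ minus the adjacency matrix. Its cokernel $M$ is the abelian group with generators $x_0,\dots,x_n$ and relations

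$$d_ix_i=x_0\quad(1\le i\le n),\qquad x_1+\dots+x_n=d_0x_0. \tag{2}$$

The *critical group* $\mathcal K$ is the torsion subgroup of $M$. These notions are due to Lorenzini [7]. We write $\mathbb Z/m$ for $\mathbb Z/m\mathbb Z$.

**Theorem 1** ([1, Theorem 1]). *For every arithmetical structure on $S_n$ with $n\ge1$, we have $r_0=\operatorname{lcm}(d_1,\dots,d_n)$ and*

$$\mathcal K\oplus(\mathbb Z/r_0)^2\;\cong\;\bigoplus_{i=1}^n\mathbb Z/d_i .$$

### Previous proofs

The proof in [1] compares the greatest common divisors of the minors of every size in two $(n+3)\times(n+3)$ matrices. It takes five lemmas. One of them is a valuation lemma: every prime power dividing $r_0$ divides at least two of $d_1,\dots,d_n$. The same authors later noted [2, §1] that the theorem also follows from an earlier result of Lorenzini [8, Theorem 2.1]. I take that attribution from [2].

Shorter routes are available from topology, because $M$ is the first homology group of a Seifert fibered space with Euler number zero.

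- Issa and McCoy [6, Lemma 4.1] compute the gcds of the minors of the relevant matrix in about half a page. To deduce Theorem 1, one must also compute the Smith form of $\operatorname{diag}(d_1,\dots,d_n)$ and show that its last two invariant factors equal $r_0$. This last step is the valuation lemma.
- Bryden, Lawson, Pigott and Zvengrowski [3] and Hillman [5, §2] compute the homology one prime at a time. For stars, this route sorts the $d_i$ by $p$-adic valuation and reduces the localized presentation. It then uses the valuation lemma and reassembles the primary parts.

### What is new

The contribution is the proof in Section 2, which to my knowledge has not appeared before. The routes above first compute the invariant factors or primary parts of $\mathcal K$, and then match them against those of $\bigoplus\mathbb Z/d_i$. We compute neither. Instead we exhibit the two summands $\mathbb Z/r_0$ directly.

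| Route | General tools | Work specific to the star |
|---|---|---|
| Minors [1], [6] | Smith normal form and its description by minors | gcds of minors of every size; valuation lemma |
| Prime by prime [3], [5] | Localization and primary decomposition | A reduction at each prime; valuation lemma |
| Section 2 | Bézout's identity and splitting by a one-sided inverse | Two one-line identities |

Sections 3 and 4 give by-products and are not needed for Theorem 1. They include an explicit isomorphism and an exact criterion for the analogous formula to hold at a vertex of an arbitrary graph.

## 2. The proof

Recall that if homomorphisms of abelian groups $\iota\colon C\to B$ and $\pi\colon B\to C$ satisfy $\pi\iota=\mathrm{id}$, then $B=\ker\pi\oplus\iota(C)$, through $b=(b-\iota\pi b)+\iota\pi b$. In particular, $B\cong B/\iota(C)\oplus C$.

**Proof of Theorem 1.** Since $r_1$ divides $r_0$, we have $\gcd(r_1,\dots,r_n)=1$. Choose integers $c_i$ with

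$$c_1r_1+\dots+c_nr_n=1.$$

Put $A=\bigoplus_{i=1}^n\mathbb Z/d_i$ and $s=(1,\dots,1)\in A$. Setting $x_0=0$ in (2) gives

$$A/\langle s\rangle\cong M/\langle x_0\rangle. \tag{3}$$

*First summand.* The maps

$$\mathbb Z/r_0\to A,\quad t\mapsto ts,\qquad\text{and}\qquad A\to\mathbb Z/r_0,\quad (a_i)\mapsto\sum c_ir_ia_i,$$

are well defined because $d_ir_i=r_0$. Their composite is $t\mapsto\sum c_ir_it=t$. Hence $r_0$ is the order of $s$, which is $\operatorname{lcm}(d_1,\dots,d_n)$, and

$$A\cong A/\langle s\rangle\oplus\mathbb Z/r_0. \tag{4}$$

*Second summand.* By (1), the rule $x_i\mapsto r_i$ defines a homomorphism $\deg\colon M\to\mathbb Z$. Let $N$ be its kernel. The element $y=\sum c_ix_i$ has degree $1$, so $M=N\oplus\mathbb Zy$ with $\mathbb Zy$ infinite cyclic. Moreover,

$$r_0y=\sum c_ir_i\,(d_ix_i)=x_0 .$$

Therefore

$$M/\langle x_0\rangle\cong N\oplus\mathbb Z/r_0. \tag{5}$$

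Together, (3), (4) and (5) give $A\cong N\oplus(\mathbb Z/r_0)^2$. In particular $N$ is finite, so it is the torsion subgroup $\mathcal K$ of $M=N\oplus\mathbb Zy$. ∎

The individual ingredients are classical. The map $A\to\mathbb Z/r_0$ is the reconstruction formula from the Chinese remainder theorem, and $\deg$ is the usual degree of a divisor [7], [2, §2].

## 3. Two immediate consequences

**An explicit isomorphism.** Composing the splittings above gives the isomorphism $A\to\mathcal K\oplus(\mathbb Z/r_0)^2$ that sends the $i$-th standard generator of $A$ to

$$\bigl(x_i-r_iy,\;\; r_i,\;\; c_ir_i\bigr).$$

**Complete graphs** ([1, Corollary 8]). An arithmetical structure on $K_n$ satisfies $(d_i+1)r_i=\sum_j r_j$, and its cokernel has the relations $(d_i+1)x_i=\sum_j x_j$. Name the two right-hand sides $r_0$ and $x_0$. This gives (1) and (2) with center label $1$ and leaf labels $d_i+1$, which is the clique–star operation of [4]. Theorem 1 now yields

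$$\mathcal K\oplus(\mathbb Z/\ell)^2\cong\bigoplus_{i=1}^n\mathbb Z/(d_i+1),\qquad \ell=\operatorname{lcm}(d_1+1,\dots,d_n+1).$$

## 4. How far the argument extends

Let $G$ be a finite connected loopless graph with vertices $v_0,\dots,v_n$, where $n\ge1$. Multiple edges are allowed. An arithmetical structure on $G$ is a pair of positive integer vectors $\mathbf d,\mathbf r$ with $\gcd(r_0,\dots,r_n)=1$ and $L\mathbf r=0$. Here $L$ is again $\operatorname{diag}(\mathbf d)$ minus the adjacency matrix.

Define $M$, $x_i$, $\mathcal K$ and $\deg$ as before. The map $\deg\colon M\to\mathbb Z$ is onto. We use the standard fact that $L$ has rank $n$ [7, Proposition 1.1]. It implies that $\ker(\deg)$ is finite and so equals $\mathcal K$.

Put $m=r_0$, and separate the row and column of $v_0$:

$$L=\begin{pmatrix}d_0&-\mathbf a^{T}\\-\mathbf a&D\end{pmatrix}.$$

**Theorem 2.** *We have $\operatorname{coker}D\cong\mathcal K\oplus(\mathbb Z/m)^2$ if and only if some $\mathbf u\in\mathbb Z^n$ satisfies*

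$$D\mathbf u\equiv\mathbf 0\quad\text{and}\quad\mathbf a\cdot\mathbf u\equiv1\pmod m. \tag{6}$$

**Proof.** Let $A=\operatorname{coker}D$, and let $s\in A$ be the class of $\mathbf a$. Setting $x_0=0$ gives (3) as before. Also $ms=0$, because $D(r_1,\dots,r_n)^T=m\mathbf a$.

Since $D$ is symmetric, the homomorphisms $A\to\mathbb Z/m$ are exactly the maps $\mathbf z\mapsto\mathbf u\cdot\mathbf z$ with $D\mathbf u\equiv\mathbf 0\pmod m$. Thus (6) is solvable exactly when some homomorphism $A\to\mathbb Z/m$ sends $s$ to $1$.

*Sufficiency.* Such a homomorphism is a left inverse of $t\mapsto ts$, so (4) holds. Next, the vector

$$\binom{1}{\mathbf 0}+L\binom{0}{\mathbf u}=\binom{1-\mathbf a\cdot\mathbf u}{D\mathbf u}$$

represents $x_0$ and is divisible by $m$. Hence $x_0=my$ for some $y\in M$, and taking degrees gives $\deg y=1$. So $M=\mathcal K\oplus\mathbb Zy$, and (5) holds with $N=\mathcal K$. Now combine (3), (4) and (5).

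*Necessity.* For a finite abelian group $B$, put $h(B)=|\operatorname{Hom}(B,\mathbb Z/m)|$. The degree modulo $m$ maps $M/\langle x_0\rangle$ onto $\mathbb Z/m$, with kernel $(\mathcal K\oplus\langle x_0\rangle)/\langle x_0\rangle\cong\mathcal K$. By (3) and the left exactness of $\operatorname{Hom}$,

$$h(A/\langle s\rangle)\le m\,h(\mathcal K).$$

Suppose that $A\cong\mathcal K\oplus(\mathbb Z/m)^2$, so that $h(A)=m^2h(\mathcal K)$. Evaluation at $s$ is a homomorphism $\operatorname{Hom}(A,\mathbb Z/m)\to\mathbb Z/m$ whose kernel has order $h(A/\langle s\rangle)$. Its image therefore has at least $m$ elements, and so contains $1$. ∎

**Examples.**

1. If $m=1$, then (6) holds trivially. We recover the familiar description of $\mathcal K$ as the cokernel of a reduced Laplacian.

2. Let $G_1,\dots,G_k$ be the components of $G-v_0$, with corresponding diagonal blocks $D_j$ of $D$. Put $b_j=\sum_{v_i\in G_j}a_ir_i$, and suppose that $\gcd(m,b_1,\dots,b_k)=1$. Choose integers $c_j$ with $\sum c_jb_j\equiv1\pmod m$, and set $u_i=c_jr_i$ for $v_i\in G_j$. Then $(D\mathbf u)_i=c_jma_i$ and $\mathbf a\cdot\mathbf u=\sum c_jb_j$, so (6) holds. Hence
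$$\mathcal K\oplus(\mathbb Z/m)^2\cong\bigoplus_{j=1}^k\operatorname{coker}D_j .$$
For a star this is Theorem 1. A similar Bézout combination of the pieces of $\mathbf r$ is used for wedge sums in [2, §3].

3. The formula can fail. On the triangle with $\mathbf r=(2,1,1)$ and $\mathbf d=(1,3,3)$, we have $m=2$ and $\operatorname{coker}D\cong\mathbb Z/8$, which contains no copy of $(\mathbb Z/2)^2$.
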